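\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{2n-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\PSF}{\mathsf{PSF}_{\mathcal S}^{(p,p,p)}}

\begin{document}

\title[A short proof of sparse domination]{A short proof of sparse domination for rough bilinear singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20; Secondary 42B25}
\keywords{Sparse domination, rough bilinear singular integrals, reproducing formula}

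\begin{abstract}
Let $T_\Omega$ be the bilinear homogeneous singular integral associated with a mean zero function $\Omega\in L^r(\Sph)$, $r>\frac43$. We give a short proof that $T_\Omega$ has a sparse bound by $(p,p,p)$-averages for every $p>\frac{3r}{3r-2}$. This contains the theorem of Grafakos, Wang and Xue. The proof combines a compactly supported reproducing formula, an elementary single-scale estimate and one stopping time. It needs no wavelets, no Calder\'on--Zygmund decomposition and no prior bound for $T_\Omega$ or for any other bilinear singular integral.
\end{abstract}

\maketitle

\section{Introduction}

The $L^p$ theory of singular integrals with rough homogeneous kernels goes back to Calder\'on and Zygmund \cite{CZ}. Duoandikoetxea and Rubio de Francia \cite{DR} showed how to base it on Fourier decay of the dyadic pieces of the kernel, and Conde-Alonso, Culiuc, Di Plinio and Ou \cite{CCDO} strengthened the norm inequalities to sparse bounds.

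The bilinear analogue, first considered by Coifman and Meyer \cite{CM}, is
\[
T_\Omega(f_1,f_2)(x)=\mathrm{p.v.}\int_{\R^{2n}}K(y,z)f_1(x-y)f_2(x-z)\,dy\,dz,
\qquad K(w)=\frac{\Omega(w/|w|)}{|w|^{2n}},
\]
where $\Omega$ has integral zero on $\Sph$. Grafakos, He and Honz\'ik \cite{GHH} used a wavelet expansion of the multiplier to bound $T_\Omega$ when $\Omega\in L^2$. Grafakos, He and Slav\'ikov\'a then weakened this hypothesis.

\begin{tha}[\cite{GHS}]
If $r>4/3$ and $\Omega\in L^r(\Sph)$ has integral zero, then $T_\Omega$ is bounded from $L^2\times L^2$ to $L^1$.
\end{tha}

For later Lebesgue space estimates we refer to He and Park \cite{HP}, Dosidis and Slav\'ikov\'a \cite{DS} and Cen \cite{Cen}. Bhojak and Shrivastava \cite{BS} found an approach in which local Fourier series take the place of wavelets.

To describe the sparse bounds, call a family $\mathcal S$ of cubes $\eta$-sparse if there are pairwise disjoint measurable sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge\eta|Q|$. Write
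\[
\av{f}_{p,Q}=\Big(\frac1{|Q|}\int_Q|f|^p\Big)^{1/p},\qquad
\PSF(f_1,f_2,f_3)=\sum_{Q\in\mathcal S}|Q|\prod_{i=1}^3\av{f_i}_{p,Q}.
\]
The estimate in question is
\begin{equation}\label{sparse}
|\langle T_\Omega(f_1,f_2),f_3\rangle|\le C_{p,n,r}\|\Omega\|_{L^r(\Sph)}\sup_{\mathcal S}\PSF(f_1,f_2,f_3),
\end{equation}
where $\mathcal S$ runs over the $\eta$-sparse families for a dimensional constant $\eta$. Here we take $\eta=\frac12 5^{-n}$. Barron \cite{Bar} proved \eqref{sparse} for $r=\infty$ and $p>1$. Grafakos, Wang and Xue treated unbounded $\Omega$.

\begin{thb}[{\cite[Theorem 1.1]{GWX}}]
If $r>4/3$ and $\Omega\in L^r(\Sph)$ has integral zero, then \eqref{sparse} holds for
\[
p>\max\Big\{\frac{24n+3r-4}{8n+3r-4},\ \frac{24n+r}{8n+r}\Big\}.
\]
\end{thb}

Dan and Xue \cite{DX} obtained sparse bounds for multilinear operators and all $r>1$. Recently Cao, Du and Yabuta \cite{CDY} found the optimal open range of exponents for all $r>1$. In the case of \eqref{sparse} it is $p>\frac{3r}{3r-2}$ when $n\ge2$, and $p>\frac{2r}{2r-1}$ when $n=1$.

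The proofs in \cite{Bar,GWX,CDY} have two substantial parts. One is a global estimate, with decay, for the frequency pieces of $T_\Omega$, which comes from the work surrounding Theorem~A. The other is an abstract sparse domination theorem, based on splitting the functions into good and bad parts, whose local hypotheses must then be verified. Our purpose is to prove Theorem~B without either part. We obtain the following statement, in which $T^\varepsilon_\Omega$ denotes the operator with kernel $K(w)\one_{\{|w|>\varepsilon\}}$.

\begin{theorem}\label{main}
Let $4/3<r\le\infty$, let $\Omega\in L^r(\Sph)$ have integral zero, and let $p>\frac{3r}{3r-2}$ (that is, $p>1$ if $r=\infty$). For all bounded compactly supported $f_1,f_2,f_3$, the principal value
\[
\langle T_\Omega(f_1,f_2),f_3\rangle=\lim_{\varepsilon\to0}\langle T^\varepsilon_\Omega(f_1,f_2),f_3\rangle
\]
exists and satisfies \eqref{sparse}. The same bound holds for $T_\Omega^\varepsilon$, uniformly in $\varepsilon$.
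\end{theorem}

\begin{remark}
Theorem~\ref{main} contains Theorem~B. Indeed, $r>4/3$ gives $r<4(r-1)<24n(r-1)$, and hence
\[
\frac{3r}{3r-2}=1+\frac{2}{3r-2}<1+\frac{16n}{8n+r}=\frac{24n+r}{8n+r}.
\]
Our range of $p$ is not new: it is contained in that of \cite{CDY}. That paper also covers $1<r\le4/3$ and gives more when $n=1$, and we do not recover these extensions. The contribution here is the proof.
\end{remark}

Norm inequalities for $T_\Omega$ are thus consequences of the argument and not ingredients in it. We record a standard example, in which $A_q$ is the Muckenhoupt class. For the finer multiple weight estimates implied by \eqref{sparse}, see \cite{CDO,LMO}.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{main}, let $p<q_1,q_2,q_3<\infty$ satisfy $\sum_i1/q_i=1$, and let $v_i\in A_{q_i/p}$ satisfy $\prod_iv_i^{1/q_i}=1$. Then, with $C$ independent of $\Omega$ and the $f_i$,
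\[
|\langle T_\Omega(f_1,f_2),f_3\rangle|\le C\|\Omega\|_{L^r}\prod_{i=1}^3\|f_i\|_{L^{q_i}(v_i)}.
\]
\end{corollary}

The idea of the proof is to localize in space before summing over scales. A reproducing formula (Lemma~\ref{rep}) convolves the kernel and two of the three functions with mean zero bumps, all of compact support. The cancellation placed on the kernel gives a power gain on each single cube (Lemma~\ref{local}). The cancellation placed on the functions lets us sum over the cubes with two square functions (Lemma~\ref{stop}).

Several ingredients have precedents. The H\"older--Young computation in Lemma~\ref{four} appears in work of Kato, Miyachi and Tomita \cite{KMT}, and the role of the exponent $4$ was identified in \cite{GHS}. Lemma~\ref{rep} is a variant of Calder\'on's reproducing formula. Having two cancellative factors is the principle behind the Coifman--Meyer paraproducts, and moving a derivative between factors is familiar from telescoping identities such as that of Kova\v{c} \cite{Kov}. Single-scale smoothing estimates, and interpolation in $\Omega$ together with the functions, occur in \cite{BS,CDY}. The stopping time is the usual one of Lacey \cite{Lac} and Lerner \cite{Ler}; compare \cite{LLO}. It is combined with local square functions in the part of \cite{CDY} on pseudodifferential operators.

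Section~\ref{s2} contains three lemmas that do not involve $\Omega$, and Section~\ref{s3} contains the estimate for one piece of the kernel. Theorem~\ref{main} is proved in Section~\ref{s4} and Corollary~\ref{cor} in Section~\ref{s5}.

Cubes are half-open with sides parallel to the axes, $\ell(Q)$ is the side length of $Q$, $\lambda Q$ is its concentric dilate, and $\mathcal D$ is the standard dyadic grid. For $g$ on $\R^d$ we set $g_t(x)=t^{-d}g(x/t)$ and $\widehat g(\xi)=\int g(x)e^{-2\pi ix\cdot\xi}dx$. We write $M$ for the uncentered maximal operator over cubes, and $M_pf=(M|f|^p)^{1/p}$. Constants implied by $\lesssim$ depend only on $n$, the exponents and the fixed bump functions.

\section{Definitions and main lemmas}\label{s2}

Besides the H\"older, Young and Hausdorff--Young inequalities and the Hardy--Littlewood maximal theorem, the proof of Theorem~\ref{main} uses three textbook results.

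\smallskip
\noindent\emph{Riesz--Thorin theorem} \cite[Corollary 7.2.11]{G2}. Suppose that a multilinear form on simple functions has norm at most $A_0$ on $\prod L^{a_i}$ and at most $A_1$ on $\prod L^{b_i}$, where $1\le a_i,b_i\le\infty$. Then, for $0<\theta<1$, it has norm at most $A_0^{1-\theta}A_1^\theta$ on $\prod L^{c_i}$, where $1/c_i=(1-\theta)/a_i+\theta/b_i$.

\smallskip
\noindent\emph{Littlewood--Paley inequality} \cite[Theorem 6.1.2]{G1}. If $\psi\in C_c^\infty(\R^n)$ has integral zero and $1<p<\infty$, then
\begin{equation}\label{LP}
\Big\|\Big(\sum_{k\in\Z}|\psi_{a2^k}*f|^2\Big)^{1/2}\Big\|_{L^p}\lesssim\|f\|_{L^p}.
\end{equation}
By dilation, the constant does not depend on $a>0$.

\smallskip
\noindent\emph{Fefferman--Stein inequality} \cite[Theorem 5.6.6]{G1}. If $1<q<\infty$, then
\begin{equation}\label{FS}
\Big\|\Big(\sum_k(Mg_k)^q\Big)^{1/q}\Big\|_{L^{1,\infty}}\lesssim\Big\|\Big(\sum_k|g_k|^q\Big)^{1/q}\Big\|_{L^1}.
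\end{equation}

For $H\in L^1(\R^{2n})$ define
\[
\Lambda_H(u_1,u_2,u_3)=\int_{\R^{3n}}H(y,z)u_1(x-y)u_2(x-z)u_3(x)\,dy\,dz\,dx .
\]
Clearly
\begin{equation}\label{one}
|\Lambda_H(u_1,u_2,u_3)|\le\|H\|_{L^\infty}\prod_{i=1}^3\|u_i\|_{L^1}.
\end{equation}
For $\xi=(\xi_1,\xi_2)\in\R^{2n}$ we always put $\xi_3=-\xi_1-\xi_2$.

\begin{lemma}\label{four}
Let $H\in L^1\cap L^{4/3}(\R^{2n})$ and $u_1,u_2,u_3\in L^2\cap L^3(\R^n)$. Then
\begin{equation}\label{fourier}
\Lambda_H(u_1,u_2,u_3)=\int_{\R^{2n}}\widehat H(\xi)\,\widehat{u_1}(\xi_1)\widehat{u_2}(\xi_2)\widehat{u_3}(\xi_3)\,d\xi ,
\end{equation}
where the integral converges absolutely, and
\begin{equation}\label{two}
|\Lambda_H(u_1,u_2,u_3)|\le\|\widehat H\|_{L^4}\prod_{i=1}^3\|u_i\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $U_i=|\widehat{u_i}|^{4/3}$. By Young's inequality and Plancherel's theorem,
\[
\int_{\R^{2n}}\prod_{i=1}^3U_i(\xi_i)\,d\xi=(U_1*U_2*U_3)(0)\le\prod_{i=1}^3\|U_i\|_{L^{3/2}}=\prod_{i=1}^3\|u_i\|_{L^2}^{4/3}.
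\]
By H\"older's inequality, the integral of the absolute value in \eqref{fourier} is therefore at most the right side of \eqref{two}. This is finite because $\|\widehat H\|_{L^4}\le\|H\|_{L^{4/3}}$. For Schwartz functions, \eqref{fourier} is Fourier inversion. It extends by density, since its left side is at most $\|H\|_{L^1}\prod\|u_i\|_{L^3}$ in modulus.
\end{proof}

A triple $(\psi^1,\psi^2,\psi^3)$ of smooth functions supported in the unit ball of $\R^n$ will be called \emph{cancellative} if at least two of them have integral zero.

\begin{lemma}\label{rep}
There are a function $\Phi\in C_c^\infty(\R^{2n})$ with integral zero, supported in $\{(y,z):|y|,|z|\le4\}$, and cancellative triples $(\psi^{\nu,1},\psi^{\nu,2},\psi^{\nu,3})$, $1\le\nu\le6n$, such that
\[
\Lambda_H(f_1,f_2,f_3)=\sum_{\nu=1}^{6n}\int_0^\infty\Lambda_{H*\Phi_t}\big(\psi^{\nu,1}_t*f_1,\psi^{\nu,2}_t*f_2,\psi^{\nu,3}_t*f_3\big)\frac{dt}t
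\]
for all $H\in L^1\cap L^{4/3}$ and $f_1,f_2,f_3\in L^2\cap L^3$.
\end{lemma}

\begin{proof}
Fix a smooth even function $\phi$ with integral one, supported in the unit ball of $\R^n$. Then
\[
F(\xi)=\widehat\phi(\xi_1)\widehat\phi(\xi_2)\widehat\phi(\xi_3)
\]
is the Fourier transform of $\Theta(y,z)=\int\phi(y+x)\phi(z+x)\phi(x)\,dx$, a smooth function supported where $|y|,|z|\le2$. Let $\Phi=6(\Theta-\Theta*\Theta)$. It has the required support, and $\widehat\Phi=6F(1-F)$ vanishes at the origin. Put $D(\xi)=-\xi\cdot\nabla F(\xi)$. For $\xi\ne0$,
\begin{equation}\label{unity}
1=-\int_0^\infty\frac{d}{dt}\big[3F(t\xi)^2-2F(t\xi)^3\big]\,dt=\int_0^\infty\widehat\Phi(t\xi)D(t\xi)\,\frac{dt}t .
\end{equation}

Let $(i,j,l)$ denote a permutation of $(1,2,3)$. The product rule and the relation $-\xi_i=\xi_j+\xi_l$ give
\[
D(\xi)=\sum_{i=1}^3\big(-\xi_i\cdot\nabla\widehat\phi(\xi_i)\big)\prod_{j\ne i}\widehat\phi(\xi_j)
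=\sum_{(i,j,l)}\Big(\nabla\widehat\phi(\xi_i)\cdot\xi_j\widehat\phi(\xi_j)\Big)\widehat\phi(\xi_l).
\]
The components of $\nabla\widehat\phi(\zeta)$ and of $\zeta\widehat\phi(\zeta)$ are Fourier transforms of smooth functions supported in the unit ball. All of them vanish at $\zeta=0$, the former because $\phi$ is even. Expanding the six dot products, we get
\[
D(\xi)=\sum_{\nu=1}^{6n}\prod_{i=1}^3\widehat{\psi^{\nu,i}}(\xi_i)
\]
with cancellative triples. Now insert \eqref{unity} into \eqref{fourier}, change the order of integration, and use \eqref{fourier} again for each $t$ and $\nu$. Fubini's theorem applies because \eqref{fourier} converges absolutely, the $\widehat{\psi^{\nu,i}}$ are bounded, and $|\widehat\Phi(\xi)|\lesssim\min(|\xi|,|\xi|^{-1})$.
\end{proof}

\begin{lemma}\label{stop}
Let $1<p<2$, let $(\psi^1,\psi^2,\psi^3)$ be cancellative, and let $f_1,f_2,f_3$ be bounded with compact support. Then, uniformly in $0<a\le1$,
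\[
\sum_{Q\in\mathcal D}|Q|\prod_{i=1}^3\av{\psi^i_{a\ell(Q)}*f_i}_{p,3Q}\lesssim\sup_{\mathcal S}\PSF(f_1,f_2,f_3).
\]
\end{lemma}

\begin{proof}
Denote the product of the three averages by $c_Q$. By symmetry, assume that $\psi^1$ and $\psi^2$ have integral zero. Define
\[
G_if=\Big(\sum_{k\in\Z}\big[M_p(\psi^i_{a2^k}*f)\big]^2\Big)^{1/2}\quad(i=1,2),\qquad G_3f=M_pf .
\]
These operators are of weak type $(p,p)$, uniformly in $a$. For $G_3$ this is the maximal theorem. For $G_1$ and $G_2$, apply \eqref{FS} with $q=2/p>1$ and $g_k=|\psi^i_{a2^k}*f|^p$, and then \eqref{LP}.

Let $R\in\mathcal D$. If $Q\subset R$ is dyadic, the values of $\psi^i_{a\ell(Q)}*f_i$ on $3Q$ depend only on the values of $f_i$ on $5Q\subset5R$. Moreover, $\av{\psi^3_{a\ell(Q)}*f_3}_{p,3Q}\lesssim\av{f_3}_{p,5Q}$ by Young's inequality. Each point lies in one dyadic cube of each size, so the Cauchy--Schwarz inequality gives
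\[
\sum_{Q\in\mathcal D,\,Q\subset R}c_Q\one_Q(x)\lesssim\prod_{i=1}^3G_i(f_i\one_{5R})(x).
\]
The set where $G_i(f_i\one_{5R})>B\av{f_i}_{p,5R}$ has measure $\lesssim B^{-p}|R|$. Taking $B$ large, we find a constant $A\lesssim1$ such that
\[
E_R=\Big\{x\in R:\sum_{Q\in\mathcal D,\,Q\subset R}c_Q\one_Q(x)\le A\prod_{i=1}^3\av{f_i}_{p,5R}\Big\}
\]
satisfies $|E_R|\ge|R|/2$ for every $R\in\mathcal D$.

It suffices to bound the sum over a finite family $\mathcal Q\subset\mathcal D$. Select the maximal cubes of $\mathcal Q$. Whenever $R$ has been selected, select also the maximal ones among the cubes of $\mathcal Q$ contained in $R\setminus E_R$. By construction the sets $E_R$, with $R$ selected, are pairwise disjoint. Hence the family $\mathcal S=\{5R:R\text{ selected}\}$ is $\frac125^{-n}$-sparse.

Let $\mathcal Q_R$ consist of those $Q\in\mathcal Q$ for which $R$ is the smallest selected cube containing $Q$. Every $Q\in\mathcal Q_R$ meets $E_R$, since otherwise it would lie in a smaller selected cube. The cubes of $\mathcal Q_R$ that contain a given point are nested, so they all contain one and the same point of $E_R$. Therefore
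\[
\sum_{Q\in\mathcal Q_R}c_Q\one_Q\le A\one_R\prod_{i=1}^3\av{f_i}_{p,5R}.
\]
Integrating and summing over the selected cubes $R$, we obtain $\sum_{Q\in\mathcal Q}|Q|c_Q\le A\,\PSF(f_1,f_2,f_3)$.
\end{proof}

\section{Analysis of the kernel}\label{s3}

For each $k\in\Z$ let $I_k$ be any subinterval of $(2^{k-1},2^k]$, possibly empty, and put
\[
K_k(w)=K(w)\one_{I_k}(|w|).
\]
No constant below depends on the choice of these intervals. Note that $\|K_0\|_{L^s}\lesssim\|\Omega\|_{L^s}$ for $1\le s\le\infty$. We first recall the Fourier decay estimate of \cite{DR}, which requires no cancellation.

\begin{lemma}\label{decay}
If $s>4/3$ and $\Omega\in L^s(\Sph)$, then $|\widehat{K_0}(\xi)|\lesssim\|\Omega\|_{L^s}|\xi|^{-1/4}$.
\end{lemma}

\begin{proof}
In polar coordinates,
\[
\widehat{K_0}(\xi)=\int_{\Sph}\Omega(\omega)\int_{I_0}e^{-2\pi i\rho\,\omega\cdot\xi}\,\frac{d\rho}\rho\,d\sigma(\omega).
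\]
After an integration by parts, the inner integral is $\lesssim\min(1,|\omega\cdot\xi|^{-1})\le|\omega\cdot\xi|^{-1/4}$. Since $s'<4$, the $L^{s'}(d\sigma)$ norm of the last expression is a finite constant times $|\xi|^{-1/4}$. H\"older's inequality completes the proof.
\end{proof}

In the next lemma $\Phi$ is the function from Lemma~\ref{rep}.

\begin{lemma}\label{local}
Let $4/3<r<\infty$ and $\frac{3r}{3r-2}<p<\min(2,r')$, and let $\Omega\in L^r(\Sph)$ have integral zero. There is $\delta=\delta(p,r)>0$ such that
\[
\big|\Lambda_{K_k*\Phi_{\tau2^k}}(u_1,u_2,u_3\one_Q)\big|\lesssim\min(\tau,\tau^{-1})^\delta\,\|\Omega\|_{L^r}|Q|\prod_{i=1}^3\av{u_i}_{p,3Q}
\]
for all $k\in\Z$, $\tau>0$, bounded $u_i$, and cubes $Q$ with $1+4\tau\le2^{-k}\ell(Q)<2(1+4\tau)$.
\end{lemma}

\begin{proof}
Since $K$ is homogeneous of degree $-2n$, a dilation reduces matters to $k=0$. The kernel $H=K_0*\Phi_\tau$ is supported where $|y|,|z|\le1+4\tau\le\ell(Q)$. We may thus assume that $u_1,u_2$ are supported in $3Q$ and that $u_3$ is supported in $Q$.

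\smallskip
\noindent\textbf{The case $\tau>1$.} As $K_0$ has integral zero and is supported in the unit ball,
\[
|H(w)|=\Big|\int K_0(v)\big[\Phi_\tau(w-v)-\Phi_\tau(w)\big]dv\Big|\lesssim\tau^{-2n-1}\|\Omega\|_{L^1}.
\]
Here $|Q|\approx\tau^n$, so \eqref{one} gives
\[
|\Lambda_H(u_1,u_2,u_3)|\lesssim\tau^{-1}\|\Omega\|_{L^1}|Q|\prod_{i=1}^3\av{u_i}_{1,3Q}.
\]
This suffices for any $\delta\le1$.

\smallskip
\noindent\textbf{The case $\tau\le1$.} Now $|Q|\approx1$. We do not use the cancellation of $\Omega$, and we regard $\Lambda_H(u_1,u_2,u_3)$ as a four-linear form in $(\Omega,u_1,u_2,u_3)$. By \eqref{one},
\begin{equation}\label{end1}
|\Lambda_H(u_1,u_2,u_3)|\lesssim\|\Omega\|_{L^\infty}\prod_{i=1}^3\|u_i\|_{L^1}.
\end{equation}
Let $s=2r/p'$. The hypotheses on $p$ say exactly that $4/3<s<\min(r,2)$. The Hausdorff--Young inequality gives $\|\widehat H\|_{L^{s'}}\lesssim\|\Omega\|_{L^s}$. Since $\widehat\Phi(0)=0$, we have $|\widehat\Phi(\tau\xi)|\lesssim|\tau\xi|^{1/4}$, and Lemma~\ref{decay} gives $\|\widehat H\|_{L^\infty}\lesssim\tau^{1/4}\|\Omega\|_{L^s}$. Because $s'<4$, it follows that
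\[
\|\widehat H\|_{L^4}\le\|\widehat H\|_{L^\infty}^{1-s'/4}\|\widehat H\|_{L^{s'}}^{s'/4}\lesssim\tau^\gamma\|\Omega\|_{L^s},\qquad\gamma=\tfrac14\big(1-\tfrac{s'}4\big)>0 .
\]
Thus \eqref{two} yields
\begin{equation}\label{end2}
|\Lambda_H(u_1,u_2,u_3)|\lesssim\tau^\gamma\|\Omega\|_{L^s}\prod_{i=1}^3\|u_i\|_{L^2}.
\end{equation}
Interpolate between \eqref{end1} and \eqref{end2} with $\theta=s/r=2/p'\in(0,1)$. Since $\theta/s=1/r$ and $(1-\theta)+\theta/2=1/p$, we get
\[
|\Lambda_H(u_1,u_2,u_3)|\lesssim\tau^{\theta\gamma}\|\Omega\|_{L^r}\prod_{i=1}^3\|u_i\|_{L^p}
\]
for simple functions. By dominated convergence the same holds for the given $\Omega$ and $u_i$. The lemma follows with $\delta=\theta\gamma$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}]
If $r=\infty$, replace $r$ by a finite exponent so large that $\frac{3r}{3r-2}<p$. Next, $\frac{3r}{3r-2}<\min(2,r')$ because $r>4/3$, and the sparse forms increase with $p$. So we may assume that $p<\min(2,r')$. We claim that
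\begin{equation}\label{sum}
\sum_{k\in\Z}|\Lambda_{K_k}(f_1,f_2,f_3)|\lesssim\|\Omega\|_{L^r}\sup_{\mathcal S}\PSF(f_1,f_2,f_3).
\end{equation}

Apply Lemma~\ref{rep} to $H=K_k$ and substitute $t=\tau2^k$. The left side of \eqref{sum} is then at most $\sum_\nu\int_0^\infty S_\nu(\tau)\,d\tau/\tau$, where
\[
S_\nu(\tau)=\sum_{k\in\Z}\Big|\Lambda_{K_k*\Phi_{\tau2^k}}\big(\psi^{\nu,1}_{\tau2^k}*f_1,\psi^{\nu,2}_{\tau2^k}*f_2,\psi^{\nu,3}_{\tau2^k}*f_3\big)\Big|.
\]
Fix $\nu$ and $\tau$. Choose $m\in\Z$ with $1+4\tau\le2^m<2(1+4\tau)$, and put $a=\tau2^{-m}<1$. In the $k$th term, split the third function over the dyadic cubes $Q$ of side $2^{k+m}$. For these cubes $\tau2^k=a\ell(Q)$, and each dyadic cube occurs for exactly one $k$. Lemmas~\ref{local} and~\ref{stop} give
\begin{align*}
S_\nu(\tau)&\lesssim\min(\tau,\tau^{-1})^\delta\|\Omega\|_{L^r}\sum_{Q\in\mathcal D}|Q|\prod_{i=1}^3\av{\psi^{\nu,i}_{a\ell(Q)}*f_i}_{p,3Q}\\
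&\lesssim\min(\tau,\tau^{-1})^\delta\|\Omega\|_{L^r}\sup_{\mathcal S}\PSF(f_1,f_2,f_3).
\end{align*}
Integrating against $d\tau/\tau$ proves \eqref{sum}.

The choice $I_k=(2^{k-1},2^k]\cap(\varepsilon,\infty)$ in \eqref{sum} gives the bound for $T_\Omega^\varepsilon$. It remains to see that the limit exists. Every $\eta$-sparse family satisfies
\begin{equation}\label{max}
\PSF(f_1,f_2,f_3)\le\eta^{-1}\int_{\R^n}\prod_{i=1}^3M_pf_i\,dx,
\end{equation}
and the integral is $\lesssim\prod\|f_i\|_{L^3}<\infty$ since $p<3$. The intervals $I_k$ in \eqref{sum} can be chosen independently, so the numbers $b_k=\sup_{I_k}|\Lambda_{K_k}(f_1,f_2,f_3)|$ are summable. Two truncated forms with $\varepsilon,\varepsilon'\le2^j$ differ by at most $\sum_{k\le j}b_k$, which tends to zero as $j\to-\infty$. Hence the limit exists and satisfies \eqref{sparse}.
\end{proof}

\begin{remark}
Theorem~\ref{main} extends to all compactly supported $f_i\in L^p$ for which the right side of \eqref{sparse} is finite. Indeed, interpolating \eqref{one} with \eqref{two}, where $\|\widehat H\|_{L^4}\le\|H\|_{L^{4/3}}$, shows that
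\[
\Lambda_{|K_k|}(|f_1|,|f_2|,|f_3|)\le\|K_k\|_{L^r}\prod_{i=1}^3\|f_i\|_{L^{3r/(3r-2)}}<\infty .
\]
One may therefore apply \eqref{sum} to $f_i\one_{\{|f_i|\le N\}}$ and let $N\to\infty$, using dominated convergence in each term and Fatou's lemma for the sum.
\end{remark}

\section{Derivation of the corollary}\label{s5}

\begin{proof}[Proof of Corollary \ref{cor}]
Multiply the integrand in \eqref{max} by $\prod_iv_i^{1/q_i}=1$. Theorem~\ref{main} and H\"older's inequality give
\[
|\langle T_\Omega(f_1,f_2),f_3\rangle|\lesssim\|\Omega\|_{L^r}\prod_{i=1}^3\|M_pf_i\|_{L^{q_i}(v_i)}.
\]
By Muckenhoupt's theorem \cite[Theorem 7.1.9]{G1}, $M$ is bounded on $L^q(v)$ whenever $1<q<\infty$ and $v\in A_q$. Applying this with $q=q_i/p$ and $v=v_i$ finishes the proof.
\end{proof}

\end{document}
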